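\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\di}{\diamondsuit}
\newcommand{\inte}{{\mathrm{int}}\,}
\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\tr}{{\mathrm{tr}}\,}
\newcommand{\re}{{\mathrm{Re}}\,}
\DeclareMathOperator*{\Lim}{Lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Symmetrization and intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steiner and Schwarz symmetrization preserve volume, and Minkowski symmetrization preserves mean width. All three are monotonic and leave unchanged the projection of a convex body on the subspace $H$ of symmetry. We determine which other intrinsic volumes can be preserved by a process of this kind. If $1<j<n$ and $H$ is a proper nontrivial subspace of $\R^n$, then $V_j$ can be preserved if and only if $j+\dim H<n$. In particular, surface area cannot be preserved when $n\ge 3$. This settles a problem of Bianchi, Gardner, and Gronchi. The symmetrizations that exist are new and come from an inverse curvature flow. When $H$ is a hyperplane we prove more: the only such processes that preserve any strictly increasing, continuous, translation invariant valuation are the fiber symmetrizations, whose extreme cases are those of Steiner and Minkowski.
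\end{abstract}

\maketitle

\section{Introduction}

A symmetrization is useful because it holds one quantity fixed while moving others in a known direction. For convex bodies in $\R^n$, the classical theory offers two quantities to hold fixed. Steiner symmetrization in a hyperplane $H$, and Schwarz symmetrization about a subspace $H$ of lower dimension, preserve volume. Minkowski symmetrization preserves mean width. These processes underlie many inequalities in geometry and mathematical physics; see \cite{PS} and \cite[Chapter~10]{Sch}. Each of them preserves inclusions and leaves the projection of a body on $H$ unchanged.

Up to normalization, mean width and volume are the first and last of the intrinsic volumes $V_1,\dots,V_n$. Those in between, among them surface area, are generally lowered by Steiner symmetrization and raised by Minkowski symmetrization. One might therefore expect each to have a symmetrization of its own. Blaschke symmetrization does preserve surface area, but for $n\ge 3$ it preserves neither inclusions nor projections \cite[Theorem~3.1]{BGG}.

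An axiomatic study of symmetrization was begun by Bianchi, Gardner, and Gronchi \cite{BGG}, who characterized Steiner and Minkowski symmetrization by the properties just mentioned. With Kiderlen \cite{BGGK}, they went on to treat rearrangements of functions and general measure-preserving maps, and characterized polarization. Both papers leave open the question of the intermediate intrinsic volumes. Problem~11.1 of \cite{BGG} asks whether, for $2\le j\le n-1$, there is a monotonic and $V_j$-preserving symmetrization that is invariant on $H$-symmetric sets. For hyperplanes it also asks this with the last condition weakened to invariance on $H$-symmetric spherical cylinders, or to projection invariance. (The terms are defined in Section~\ref{Properties}.) The case of surface area is raised again after \cite[Theorem~6.20]{BGGK}, where such a map would show that a hypothesis in a characterization of polarization is needed. The only progress we know of is due to Saroglou \cite[Theorem~4.1]{Sar}. He ruled out symmetrizations invariant on all $H$-symmetric sets when $j\le n-\dim H$. His theorem does not apply to hyperplanes, which he singles out as the most interesting case.

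Here we solve the problem in all its forms. Our main result, Theorem~\ref{main}, assumes only that the projection on $H$ is not enlarged. It states that {\em if $1<j<n$ and $1\le \dim H\le n-1$, then a monotonic, $V_j$-preserving symmetrization with this property exists if and only if $j+\dim H<n$.} Thus surface area has no symmetrization when $n\ge 3$, whatever the dimension of $H$. On the other hand, $V_2$ in $\R^4$, for example, has one about a line. The proof has three parts, which use different methods.

Section~\ref{Hyperplane} deals with hyperplanes, and there the result goes well beyond intrinsic volumes. The fiber symmetrizations of \cite{BGG}, which stem from work of McMullen \cite{McM99}, apply Minkowski symmetrization to a family of parallel sections. Theorem~\ref{classification} shows that they are the only symmetrizations of our kind that preserve a strictly increasing, continuous, translation invariant valuation. It also gives a formula for the valuation. The underlying idea can be seen by cutting a tall, thin box along a diagonal hyperplane. Each half has nearly the surface area of its Steiner symmetral, so must be mapped close to it. The common facet is then mapped nearly into the intersection of the two symmetrals, which is too small to receive it.

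In Section~\ref{Large} we prove nonexistence when $2\le n-\dim H\le j<n$ (Theorem~\ref{nonexistence}). This reduces to the case of surface area and a line $H$. For very flat bodies, surface area is governed by the Dirichlet integral, and Newton's theorem on spherical shells supplies asymmetric bodies whose symmetrals can be computed in the limit. These symmetrals are incompatible with a weighted isoperimetric inequality.

The new symmetrizations are constructed in Section~\ref{Small} (Theorem~\ref{existence}). Like Schwarz symmetrization, they produce bodies of revolution and fix those that are already of this form. The starting point is the inverse curvature flow of Gerhardt \cite{Ger} and Urbas \cite{Urb}, used by Guan and Li \cite{GL} to compare quermassintegrals. When combined with a dilatation, this flow preserves $V_j$, but it turns every body into a ball. We contract only in the directions orthogonal to $H$, and find a speed that exactly compensates for the loss of $V_j$ and vanishes at normals in $H$. That the flow is parabolic and preserves convexity follows from the theory of polynomials without zeros in a product of half-planes. We do not know whether these symmetrizations are unique.

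\section{Preliminaries}\label{Prelim}

We work in $\R^n$, $n\ge 2$, with origin $o$, Euclidean norm $\|\cdot\|$, unit ball $B^n$ of volume $\kappa_n$, and unit sphere $S^{n-1}$. The closed ball with center $x$ and radius $r$ is $B(x,r)$, and $\cH^k$ is $k$-dimensional Hausdorff measure. If $H$ is a linear subspace, $A|H$ is the orthogonal projection of $A$ on $H$, and $A^\dagger$ is the image of $A$ under $x\mapsto 2(x|H)-x$. A set is {\em $H$-symmetric} if $A^\dagger=A$, and {\em rotationally symmetric} if it is invariant under all orthogonal maps that fix $H$ pointwise.

The class of nonempty compact convex sets, with the Hausdorff metric, is $\cK^n$. Its members with interior points, the {\em convex bodies}, form $\cK^n_n$. We write $\cK^n_\infty$ for the class of convex bodies $K$ whose support function $h_K$ is smooth, with Hessian $D^2h_K$ of rank $n-1$, on $\R^n\setminus\{o\}$. Each $K\in\cK^n$ is the limit of a decreasing sequence of such bodies containing $K$ in their interiors. These can be taken rotationally symmetric if $K$ is.

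Our reference for convexity is \cite{Sch}. We write $S(K)=2V_{n-1}(K)$ for surface area and $S(K,\cdot)$ for the surface area measure. The latter depends weakly continuously on $K$, and for convex bodies so does the restriction of $\cH^{n-1}$ to $\partial K$. Let $\sigma_k(Z)$ be the sum of the principal $k\times k$ minors of a matrix $Z$, with $\sigma_0=1$. If $K(t)\in\cK^n_\infty$ has support function $h(\cdot,t)$, smooth in $t$, then
\begin{equation}\label{variation}
\frac{d}{dt}V_k(K(t))=c_{n,k}\int_{S^{n-1}}\partial_th\;\sigma_{k-1}(D^2h)\,d\cH^{n-1},
\end{equation}
where $c_{n,k}>0$.

The {\em Steiner} or {\em Schwarz symmetral} $S_HK$ is obtained by replacing each nonempty section $K\cap(H^\perp+x)$, $x\in H$, by the ball in $H^\perp+x$ with center $x$ and the same volume. The {\em Minkowski symmetral} is $M_HK=\frac12(K+K^\dagger)$. We have $V_j(S_HK)\le V_j(K)\le V_j(M_HK)$. For a subspace $G\subset H$, the {\em fiber symmetral} is the convex set
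$$F_{H,G}K=\bigcup_{x\in G}M_H\big(K\cap(G^\perp+x)\big);$$
see \cite[Section~3]{BGG}. If $H$ is a hyperplane, then $F_{H,H}=S_H$ and $F_{H,\{o\}}=M_H$.

A function $\Phi:\cK^n\to\R$ is a {\em valuation} if $\Phi(K\cup L)+\Phi(K\cap L)=\Phi(K)+\Phi(L)$ whenever $K$, $L$, and $K\cup L$ belong to $\cK^n$. We put $\Phi(\emptyset)=0$. We call $\Phi$ {\em strictly increasing} if $\Phi(K)<\Phi(L)$ whenever $K\subsetneq L$ and $L\in\cK^n_n$. Each of $V_1,\dots,V_n$ is a strictly increasing, continuous, translation invariant valuation. By McMullen's theorem (\cite{McM77}, \cite[Section~6.3]{Sch}), if $\Phi$ is a continuous, translation invariant valuation, then $\Phi(s_1K_1+\dots+s_mK_m)$ is a polynomial of degree at most $n$ in $s_1,\dots,s_m\ge0$.

To pass to limits of maps, we fix a free ultrafilter on $\N$. By Blaschke's selection theorem, each bounded sequence $(K_m)$ in $\cK^n$ has a limit $\Lim_m K_m$ along it. For any finitely many bounded sequences, these limits are ordinary limits along a common subsequence. In particular, $\Lim$ preserves inclusions.

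\section{Properties of maps}\label{Properties}

Let $H$ be a subspace of dimension $i\in\{1,\dots,n-1\}$, let $\cE\subset\cK^n$, and let $\Phi:\cK^n\to\R$. Following \cite{BGG,BGGK}, we name these properties of a map $\di:\cE\to\cK^n$, each required for all $K,L\in\cE$.

\smallskip

1. ({\em Monotonic})\quad $K\subset L\Rightarrow\di K\subset\di L$.

2. ({\em $\Phi$-preserving})\quad $\Phi(\di K)=\Phi(K)$.

3. ({\em Respects $H$-cylinders})\quad $(\di K)|H\subset K|H$.

4. ({\em Projection invariant})\quad $(\di K)|H=K|H$.

5. ({\em Invariant on $H$-symmetric spherical cylinders})\quad $\di K=K$ if $K$ is the sum of a ball in $H$ and a ball in $H^\perp$ with center $o$.

6. ({\em Invariant on $H$-symmetric sets})\quad $K^\dagger=K\Rightarrow\di K=K$.

\smallskip

Since $K|H$ is the intersection of the balls in $H$ that contain it, property~3 agrees with the one of the same name in \cite{BGGK}. For the same reason, a monotonic map on $\cK^n_n$ with any of properties 4--6 has property~3. By a {\em $\Phi$-symmetrization} with respect to $H$ we mean a map $\di:\cK^n_n\to\cK^n$ that has properties 1--3 and whose values are $H$-symmetric.

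We shall need to apply such maps to sets of lower dimension. The following device is essentially Saroglou's natural extension \cite[Section~2]{Sar}.

\begin{lem}\label{extension}
Let $\Phi$ be continuous, let $\cK^n_\infty\subset\cE$, and let $\di:\cE\to\cK^n$ be monotonic and $\Phi$-preserving. Then
$$\overline\di K=\bigcap\{\di L: L\in\cK^n_\infty,\ K\subset\inte L\}$$
defines a monotonic, $\Phi$-preserving map on $\cK^n$, and $\overline\di K=\bigcap_{\delta>0}\overline\di(K+\delta B^n)$. If $\di$ respects $H$-cylinders, or has $H$-symmetric or rotationally symmetric values, the same is true of $\overline\di$. If $\Phi$ is strictly increasing, $K\in\cE$, and $\overline\di K\in\cK^n_n$, then $\overline\di K=\di K$.
\end{lem}

\begin{proof}
Let $L_m\in\cK^n_\infty$ decrease to $K$, with $K\subset\inte L_m$. Each $L$ in the definition contains some $L_m$, so $\di L_m$ decreases to $\overline\di K$. This gives all the assertions but the last, which follows from $\di K\subset\overline\di K$ and $\Phi(\di K)=\Phi(\overline\di K)$.
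\end{proof}

In the proofs in Sections~\ref{Hyperplane} and~\ref{Large}, a $\Phi$-symmetrization is replaced by this extension, which is again denoted by $\di$.

\section{Symmetrization in a hyperplane}\label{Hyperplane}

In this section $H=u^\perp$, where $u\in S^{n-1}$, and $\Phi$ is a strictly increasing, continuous, translation invariant valuation. For $x\in H$ we write $(x,t)=x+tu$, and we put
$$K_t=\{x\in H:(x,t)\in K\}\quad\text{and}\quad T_\lambda(x,t)=(x,\lambda t).$$
The first lemma is a variant of containment results in \cite{BGG}.

\begin{lem}\label{sandwich}
If $\di$ is a $\Phi$-symmetrization, then $S_HK\subset\di K\subset M_HK$ for $K\in\cK^n$.
\end{lem}

\begin{proof}
By Lemma~\ref{extension}, we may assume that $K\in\cK^n_n$. Let $(x,a)\in\inte S_HK$, where $a>0$. There is an interval $I$ of length $2a$ such that $D\times I\subset K$ for all small balls $D\subset H$ with center $x$. Let $b$ be the least number with $\di(D\times I)\subset D\times[-b,b]$. Then $\Phi(D\times[-a,a])\le\Phi(D\times[-b,b])$, so $b\ge a$. Hence $\di K$ meets $D\times\{a\}$, and shrinking $D$ gives $(x,a)\in\di K$. Thus $S_HK\subset\di K$.

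Since $\Phi$ is strictly increasing, it follows that $\di(L+tu)=L$ for each $H$-symmetric convex body $L$. Take $L=\conv((K-tu)\cup(K^\dagger+tu))$. Then $K\subset L+tu$, so
$$h_{\di K}(\xi)\le\max\{h_K(\xi)-t\,\xi\cdot u,\ h_{K^\dagger}(\xi)+t\,\xi\cdot u\}$$
for $\xi\in\R^n$ and $t\in\R$. The minimum over $t$ of the right-hand side is $h_{M_HK}(\xi)$.
\end{proof}

In particular, the extension agrees with the original map on $\cK^n_n$.

\begin{lem}\label{tall}
There is a nonnegative, increasing, continuous, translation invariant valuation $\Phi_H$ on the compact convex subsets of $H$ such that
\begin{equation}\label{segment}
\Phi(K+[o,au])=\Phi(K)+a\,\Phi_H(K|H)
\end{equation}
for $K\in\cK^n$ and $a\ge0$. Moreover, uniformly on bounded subsets of $\cK^n$,
$$\lim_{\lambda\to\infty}\lambda^{-1}\Phi(T_\lambda K)=\widehat\Phi(K):=\int_\R\Phi_H(K_t)\,dt.$$
\end{lem}

\begin{proof}
The sets $K+[o,au]$ and $K+[au,(a+b)u]$ have union $K+[o,(a+b)u]$ and intersection $K+au$. Hence $\Phi(K+[o,au])$ is an affine function of $a$. Its slope is the same for $K$ and $K|H$, since each of these sets lies in the sum of the other and a segment parallel to $u$. For $K\subset H$, the slope equals both $\Phi(K+[o,u])-\Phi(K)$ and $\lim_{a\to\infty}\Phi(K+[o,au])/a$. This proves the first statement.

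Put $\Phi_\lambda=\lambda^{-1}\Phi\circ T_\lambda$. Let $K\in\cK^n_n$ have least and greatest heights $t_0$ and $t_m$, and cut it at heights $t_1<\dots<t_{m-1}$ into pieces $K^1,\dots,K^m$. Then $\Phi_\lambda(K)=\sum_l\Phi_\lambda(K^l)+O(1/\lambda)$, and
$$(K_{t_{l-1}}\cap K_{t_l})\times[t_{l-1},t_l]\subset K^l\subset(K^l|H)\times[t_{l-1},t_l].$$
By \eqref{segment}, all limit points of $\Phi_\lambda(K)$ lie between
$$\sum_l(t_l-t_{l-1})\Phi_H(K_{t_{l-1}}\cap K_{t_l})\quad\text{and}\quad\sum_l(t_l-t_{l-1})\Phi_H(K^l|H).$$
Both sums tend to $\widehat\Phi(K)$ as the mesh tends to zero.

For $\lambda\ge1$ and $K$ in a bounded subset of $\cK^n$, the polynomials $\Phi_\lambda(K+sB^n)$ are uniformly bounded for $0\le s\le1$, hence uniformly Lipschitz there. Being increasing, the $\Phi_\lambda$ are therefore equicontinuous on bounded subsets of $\cK^n$. Since $\widehat\Phi(K+sB^n)\to\widehat\Phi(K)$ as $s\to0+$, the lemma follows.
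\end{proof}

The next lemma is the main step.

\begin{lem}\label{projection}
If a $\Phi$-symmetrization exists, there are a subspace $G\subset H$, of dimension $k$, say, and a constant $c>0$ such that $\Phi_H(L)=c\,\cH^k(L|G)$ for all compact convex $L\subset H$.
\end{lem}

\begin{proof}
The maps $S_H$ and $M_H$ commute with $T_\lambda$. By the previous two lemmas, $\widehat\di K=\Lim_mT_m^{-1}\di T_mK$ defines a monotonic, $\widehat\Phi$-preserving map with $H$-symmetric values such that $S_HK\subset\widehat\di K\subset M_HK$.

Let $B=B^n\cap H$, and for a unit vector $y\in H$ let $D_y=B\cap y^\perp$. Let $Z$ be the closed set of unit vectors $y\in H$ with $\Phi_H(D_y)=0$. If $y\in Z$, the polynomial $\Phi_H(sD_y)$ vanishes for $0\le s\le1$, hence for all $s$. So $\Phi_H$ vanishes on every compact convex subset of a translate of $H\cap y^\perp$.

We claim that for compact convex sets in $H$,
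\begin{equation}\label{claim}
L\subset L'\ \text{ and }\ h_L=h_{L'}\text{ near }Z\quad\Longrightarrow\quad\Phi_H(L)=\Phi_H(L').
\end{equation}
Choose a compact set $N$ of unit vectors in $H$, disjoint from $Z$, such that $h_L=h_{L'}$ at all other unit vectors in $H$. Choose $0<\ee<1$ such that
$$\Phi_H(D_y)\ge\tfrac45\,\Phi_H(D_y+[-\ee y,\ee y])$$
for $y\in N$. For $R>1$, consider the convex body
$$K=\{(x,t):|t|\le1,\ x\in L+(R+\ee t)B\}.$$
We have $(S_HK)_t=L+(R+\ee(1-2|t|))B$ for $|t|\le1$, so $\widehat\Phi(S_HK)=\widehat\Phi(K)=\widehat\Phi(\widehat\di K)$. Since $S_HK\subset\widehat\di K$, continuity in $t$ shows that the section $C=(\widehat\di K)_{1/2}$ satisfies
\begin{equation}\label{section}
L+RB\subset C\quad\text{and}\quad\Phi_H(C)=\Phi_H(L+RB).
\end{equation}

Let $y\in N$, let $p\in L$ satisfy $p\cdot y=h_L(y)$, and put $x_0=p+(R-\ee/8)y$ and
$$P=\{(x_0+x+\ee ty,\,t):x\in D_y,\ |t|\le1\}.$$
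If $R$ is large, depending only on $\ee$, then $P\subset K$. Moreover,
$$S_HP=x_0+D_y+[-\ee y,\ee y]\quad\text{and}\quad M_HP=x_0+D_y+\conv\{\pm\ee y,\pm u\}.$$
Let $(x_0+x_1,a)$ be a highest point of $\widehat\di P$. From
$$2\Phi_H(D_y)=\widehat\Phi(\widehat\di P)\le2a\,\Phi_H(D_y+[-\ee y,\ee y])$$
we get $a\ge4/5$, and from $\widehat\di P\subset M_HP$ we get $x_1\cdot y\ge-\ee(1-a)$. The segment joining this point to $(x_0+\ee y,0)\in S_HP$ lies in $\widehat\di K$. Its point at height $1/2$ shows that
$$h_C(y)\ge x_0\cdot y+\ee\left(\tfrac32-\tfrac1a\right)\ge h_L(y)+R+\ee/8.$$
Consequently, $(1-s)L+sL'+RB$ lies between $L+RB$ and $C$ for all large $R$ and all $s$ in some interval $[0,s_0]$, $s_0>0$. By \eqref{section}, the polynomial $\Phi_H((1-s)L+sL'+RB)$ in $s$ and $R$ does not depend on $s$. Setting $R=0$ proves \eqref{claim}.

Let $G$ be the linear hull of $Z$, with $G=\{o\}$ if $Z=\emptyset$. Suppose that $L_1|G=L_2|G$. If $\delta>0$, then \eqref{claim} applies to $L=L_1+\delta B$ and $L'=\conv(L\cup L_2)$, and gives $\Phi_H(L_2)\le\Phi_H(L_1+\delta B)$. Letting $\delta\to0$ and interchanging $L_1$ and $L_2$, we obtain $\Phi_H(L_1)=\Phi_H(L_2)$. Thus $\Phi_H(L)=\Phi_H(L|G)$ for all $L$.

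If $k=0$, this says that $\Phi_H$ is constant. Otherwise, choose a basis $y_1,\dots,y_k\in Z$ of $G$. The hyperplanes on which some $x\cdot y_l$ is an integer multiple of $1/m$ cut $G$ into cells that are translates of one another, and $\Phi_H$ is additive under these cuts. So $\Phi_H=c\,\cH^k$ on all the cells, with $c$ independent of $m$. Cutting $L\subset G$ in the same way, using monotonicity, and letting $m\to\infty$ gives $\Phi_H(L)=c\,\cH^k(L)$. In both cases $c>0$, by \eqref{segment} and strict monotonicity.
\end{proof}

\begin{lem}\label{fiber}
Suppose that $\Phi_H(L)=c\,\cH^k(L|G)$, where $G\subset H$ and $\dim G=k$. There is a continuous, translation invariant, Minkowski linear function $\varphi$ on the compact convex subsets of $G^\perp$ such that
\begin{equation}\label{fiberformula}
\Phi(K)=\Phi(K|H)+\int_G\varphi\big((K-x)\cap G^\perp\big)\,d\cH^k(x)
\end{equation}
for $K\in\cK^n$, where $\varphi(\emptyset)=0$.
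\end{lem}

\begin{proof}
The function $\Theta(K)=\Phi(K)-\Phi(K|H)$ is a continuous, translation invariant valuation that vanishes on subsets of $H$. By \eqref{segment},
\begin{equation}\label{vertical}
|\Theta(K)-\Theta(L)|\le2ac\,\cH^k(K|G)
\end{equation}
whenever $K\subset L+[-au,au]$ and $L\subset K+[-au,au]$. Taking $L=K|H$, we see that $\Theta(K)=0$ if $\cH^k(K|G)=0$. Hence $\Theta$ is additive under cuts by hyperplanes with normals in $G$.

Fix a unit cube $Q_0\subset G$, and put $\varphi(C)=\Theta(Q_0+C)$ for $C\subset G^\perp$. In this proof, a cube is a translate of a positive rational multiple of $Q_0$. Additivity gives $\Theta(Q+C)=\cH^k(Q)\varphi(C)$ for each cube $Q$. The function $\varphi$ is a continuous, translation invariant valuation. By \eqref{vertical}, the polynomial $\varphi(sC+s'C')$ is bounded in absolute value by a multiple of $s+s'$ for all $s,s'\ge0$. So it is linear, that is, $\varphi$ is Minkowski linear. Also, $\varphi([o,u])=c$.

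Let $\Theta'(K)$ be the integral in \eqref{fiberformula}. This is a valuation, continuous by dominated convergence. It vanishes on subsets of $H$, satisfies \eqref{vertical}, and agrees with $\Theta$ on the sets $Q+C$. We must show that $\Theta=\Theta'$.

First let $K$ be a polytope with $K|H=Q+D$, where $Q$ is a cube and $D\subset G^\perp\cap H$. Divide $Q$ into cubes $Q'$ of side $\delta$. The upper and lower boundaries of $K$ are Lipschitz graphs over $Q+D$. Hence \eqref{vertical} applies, with $a=O(\delta)$, to $K\cap(Q'+G^\perp)$ and a set of the form $Q'+C$. Summing over $Q'$ and letting $\delta\to0$, we get $\Theta(K)=\Theta'(K)$.

Next let $K=\{(x,t):0\le t\le g(x)\}$ be compact, where $g$ is the minimum of finitely many affine functions on $H$. For large $Q$, $D$, and $b$, with $D$ a polytope, $H$ cuts
$$K'=\{(x,t):x\in Q+D,\ -b\le t\le g(x)\}$$
into $K$ and a polytope $K''$. Both $K'$ and $K''$ are of the kind already treated, so $\Theta(K)=\Theta'(K)$. The same argument applies to $K^\dagger$.

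Finally, if $K\in\cK^n$ and $a$ is large, then $H$ cuts $K+[-au,au]$ into two sets that are limits of those in the previous paragraph. Adding $[-au,au]$ increases both $\Theta(K)$ and $\Theta'(K)$ by $2ac\,\cH^k(K|G)$, so $\Theta(K)=\Theta'(K)$.
\end{proof}

\begin{thm}\label{classification}
Let $H$ be a hyperplane through $o$ and let $\Phi$ be a strictly increasing, continuous, translation invariant valuation. If $\di$ is a $\Phi$-symmetrization with respect to $H$, then there is a subspace $G\subset H$ such that $\di K=F_{H,G}K$ for all $K\in\cK^n_n$, and $\Phi$ has the form \eqref{fiberformula} with $\varphi(C^\dagger)=\varphi(C)$. Conversely, each $F_{H,G}$ is a $\Phi$-symmetrization for some such valuation $\Phi$.
\end{thm}

\begin{proof}
Let $G$ and $\varphi$ be given by Lemmas~\ref{projection} and~\ref{fiber}. Let $Q$ be a cube in $G$ and let $C$ be a convex body in $G^\perp$. By Lemma~\ref{sandwich}, $\di(Q+C)\subset Q+M_HC$, so \eqref{fiberformula} yields
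$$\varphi(C)\le\varphi(M_HC)=\tfrac12\big(\varphi(C)+\varphi(C^\dagger)\big).$$
The same holds for $C^\dagger$, so $\varphi(C^\dagger)=\varphi(C)$. By \eqref{fiberformula}, $F_{H,G}$ preserves $\Phi$. In particular, $\Phi(Q+M_HC)=\Phi(Q+C)$, and therefore $\di(Q+C)=Q+M_HC$.

If $K\in\cK^n_n$, the union of the sets $Q+M_HC$ with $Q+C\subset K$ is dense in $F_{H,G}K$. Hence $F_{H,G}K\subset\di K$. These convex bodies have the same value of $\Phi$, so they are equal.

For the converse, take $\Phi(K)=\int_GV_1(K\cap(G^\perp+x))\,d\cH^k(x)$, where $k=\dim G$.
\end{proof}

\begin{cor}\label{hypercor}
If $\Phi$ in Theorem~\ref{classification} is also rotation invariant, then $\di$ is Steiner or Minkowski symmetrization. For $1<j<n$ there is no $V_j$-symmetrization with respect to a hyperplane.
\end{cor}

\begin{proof}
The valuation $\Phi_H=c\,\cH^k(\cdot|G)$ is invariant under the rotations of $H$, so $G=H$ or $G=\{o\}$. If $\Phi=V_j$, then $\Phi_H=V_{j-1}$, and homogeneity gives $j-1=k\in\{0,n-1\}$.
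\end{proof}

\section{Intrinsic volumes of large degree}\label{Large}

In this section $d=n-i\ge2$. We identify $H^\perp$ with $\R^d$ and write points as $(x,z)\in H\times\R^d$. Recall that $S$ denotes surface area.

\begin{lem}\label{cylinder}
If $\di$ is an $S$-symmetrization, $D$ is a convex body in $H$, and $B$ is a ball of radius $\rho$ in $\R^d$, then $\di(D\times B)=D\times\rho B^d$.
\end{lem}

\begin{proof}
For compact convex $C\subset\R^d$,
\begin{equation}\label{product}
V_{n-1}(D\times C)=V_{i-1}(D)V_d(C)+V_i(D)V_{d-1}(C).
\end{equation}
Let $L=\di(D\times B)$, let $x\in D$, and put $D_\delta=x+\delta(D-x)$ for $0<\delta<1$. Let $C_\delta$ be the projection of $\di(D_\delta\times B)$ on $\R^d$. As $\delta\to0$, these sets decrease to a set $C_0$ with $\{x\}\times C_0\subset L$. We have $S(D_\delta\times B)\le S(D_\delta\times C_\delta)$. Dividing by $\delta^{i-1}$ and using \eqref{product}, we obtain $V_d(C_0)\ge V_d(B)$.

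It follows that $D\times\rho B^d\subset S_HL$. Since $S(S_HL)\le S(L)=S(D\times B)$, these bodies are equal. Thus the sections of $L$ over $D$ all have the same volume. By the equality condition in the Brunn--Minkowski inequality they are translates of each other, and being $o$-symmetric they coincide. So $L=D\times C$ with $V_d(C)=V_d(B)$. By \eqref{product}, $V_{d-1}(C)=V_{d-1}(B)$, and the equality condition in the isoperimetric inequality gives $C=\rho B^d$.
\end{proof}

\begin{lem}\label{reduction}
If $d\le j\le n-1$ and there is a $V_j$-symmetrization with respect to $H$, then there is an $S$-symmetrization in $\R^{d+1}$ with respect to a line.
\end{lem}

\begin{proof}
Let $H'\subset H$ have dimension $j-d+1$. Since $\di$ respects $H$-cylinders, it maps subsets of $H'\times\R^d$ to subsets of that space, in which $2V_j$ is surface area. So we may assume that $j=n-1$. It suffices to show that if $i\ge2$, then $n$ and $i$ can both be lowered by one.

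Let $u\in H$ be a unit vector, and define $T_\lambda$ and $K_t$ as in Section~\ref{Hyperplane}, relative to $u^\perp$. Let $S'$ denote surface area in $u^\perp$. By Lemma~\ref{cylinder}, the sets $T_m^{-1}\di T_mK$, $m\in\N$, are uniformly bounded. By Lemma~\ref{tall}, the monotonic map $\widehat\di K=\Lim_mT_m^{-1}\di T_mK$ preserves $\int S'(K_t)\,dt$. Given a convex body $L\subset u^\perp$, let $C=\widehat\di(L+[-u,u])$. If $-1\le a<b\le1$, then $\widehat\di(L+[au,bu])$ lies in $C$, between heights $a$ and $b$. Therefore
$$\int_a^bS'(C_t)\,dt\ge(b-a)S'(L),$$
with equality when $[a,b]=[-1,1]$. By continuity, $S'(C_0)=S'(L)$. Hence $L\mapsto C_0$ is an $S'$-symmetrization in $u^\perp$ with respect to $H\cap u^\perp$.
\end{proof}

Our test bodies are built from the Newtonian potential of a ball whose spherical shells have been slightly displaced.

\begin{lem}\label{potential}
There are a smooth function $w:\R^d\to(-1,1)$, an increasing family of balls $B_s$ of radius $s>0$ with $B_s=sB^d$ for $s\ge1$, and a strictly convex body $\Omega\subset2B^d$ of volume $\kappa_d$, with the following properties.

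\noindent{\rm(i)} $D^2w\le\frac12I$, and the derivatives of $w$ of order $k\ge0$ are $O(\|z\|^{1-d-k})$ at infinity.

\noindent{\rm(ii)} For $s>0$, the mean value of $w(z)-\|z\|^2/2$ on $\partial B_s$ is $-s^2/2$.

\noindent{\rm(iii)} $\int_{\R^d}\|\nabla w\|^2+2d\int_{B^d}w=0$.

\noindent{\rm(iv)} $\int_{\partial\Omega}\left(1+\|z\|^2/2-w(z)\right)d\cH^{d-1}(z)<\frac32\,d\kappa_d$.
\end{lem}

\begin{proof}
Let $\phi\not\equiv0$ be smooth with compact support in $(0,1)$. For a small $\tau>0$, put $c(s)=\tau\phi(s)e_1$ and $B_s=B(c(s),s)$. These balls increase with $s$. Let $\mu_0$ be Lebesgue measure on $B^d$ and let $\mu$ be its image under the diffeomorphism $z\mapsto z+c(\|z\|)$. Thus $\mu$ is the integral over $0<s<1$ of the surface measures on the spheres $\partial B_s$. Let $\Gamma(\|z\|)$ be the fundamental solution of $-\Delta$, and put
$$w=d\;\Gamma*(\mu-\mu_0).$$
The density of $\mu-\mu_0$ is smooth, has compact support in $\inte B^d$ and integral zero, and tends to zero in $C^2$ with $\tau$. So $|w|<1$ and (i) hold if $\tau$ is small.

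By Newton's theorem \cite[Theorem~9.7]{LL}, the uniform probability measure on $\partial B(c,r)$ has potential $\Gamma(\max\{r,\|z-c\|\})$. As the balls are nested, the mean of $\Gamma(\|z-z'\|)$ over $\partial B_r\times\partial B_s$ is $\Gamma(\max\{r,s\})$, whatever the value of $\tau$. Hence the mean of $\Gamma*\mu$ on $\partial B_s$ equals that of $\Gamma*\mu_0$ on $\partial(sB^d)$. This gives (ii) at once for $s\ge1$. It also gives (ii) for $s<1$, since $d\,\Gamma*\mu_0+\|z\|^2/2$ is constant on $B^d$. For the same reason, $\mu$ and $\mu_0$ have equal energies $\iint\Gamma(\|z-z'\|)$. The left-hand side of (iii) is $d$ times the integral of $w$ with respect to $\mu+\mu_0$, which is $d^2$ times the difference of these energies. This proves (iii).

For $\|z\|\ge1$ we have $w(z)=\sum_{k\ge1}\|z\|^{2-d-k}Y_k(z/\|z\|)$, where $Y_k$ is a spherical harmonic of degree $k$. Let $q(z)=z_1^2-z_2^2$. Green's formula and the mean value property give
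$$(d+2)\int_{S^{d-1}}Y_2\,q=-\int_{B^d}q\,\Delta w=d^2\kappa_d\int_0^1s^{d-1}q(c(s))\,ds>0.$$
So on $S^{d-1}$, the function $\partial_rw+(d-1)w=\sum_k(1-k)Y_k$ is not constant.

Put $f=1+\|z\|^2/2-w$. By (ii), $\int_{\partial B^d}f=\frac32d\kappa_d$. Under a normal displacement $\psi$ of the sphere, the first variation of this integral is $\int_{S^{d-1}}(\partial_rf+(d-1)f)\psi$. By the previous paragraph, it is negative for some smooth $\psi$ with mean zero. For small $\delta>0$, take the body with radial function $1+\delta\psi$ and dilate it by a factor $1+O(\delta^2)$ so that its volume is $\kappa_d$. The resulting body $\Omega$ satisfies (iv).
\end{proof}

\begin{thm}\label{nonexistence}
If $2\le n-i\le j\le n-1$, there is no $V_j$-symmetrization with respect to an $i$-dimensional subspace of $\R^n$.
\end{thm}

\begin{proof}
By Lemma~\ref{reduction}, it suffices to obtain a contradiction from an $S$-symmetrization $\di$ in $\R\times\R^d$ with $H=\R\times\{o\}$. Let $T_\ee(x,z)=(\ee x,z)$, and for $K\in\cK^{d+1}$ put
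$$K^\ee=T_\ee^{-1}\di T_\ee K\quad\text{and}\quad\widehat K=\Lim_mK^{1/m}.$$
The limit exists by Lemma~\ref{cylinder}. Writing $\nu=(\nu_0,\nu')\in S^d$, we have
\begin{equation}\label{flat}
S(T_\ee K)=2V_d(K|H^\perp)+\ee\int_{S^d}g_\ee\,dS(K,\cdot),
\end{equation}
where $g_\ee(\nu)=\ee^{-1}\big((\nu_0^2+\ee^2\|\nu'\|^2)^{1/2}-|\nu_0|\big)\in[0,1]$. Since $S(T_\ee K^\ee)=S(T_\ee K)$, it follows that
\begin{equation}\label{shadow}
V_d(\widehat K|H^\perp)=V_d(K|H^\perp).
\end{equation}
As $\ee$ decreases to zero, $g_\ee$ decreases to the characteristic function of $\{\nu_0=0\}$, while $2g_\ee/\ee$ increases to $\|\nu'\|^2/|\nu_0|$. Denote the integrals of these two limits with respect to $S(K,\cdot)$ by $W(K)$ and $E(K)$. For a convex body $K$, the number $W(K)$ is the area of the part of $\partial K$ lying over the relative boundary of $K|H^\perp$.

For a ball $B\subset\R^d$ and an upper semicontinuous concave function $v\ge0$ on $B$, let $[v,B]=\{(x,z):z\in B,\ 0\le x\le v(z)\}$. Then $W([v,B])=\int_{\partial B}v$. If this vanishes, then $E([v,B])=\int_B\|\nabla v\|^2$, and otherwise $E([v,B])=\infty$.

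\smallskip
{\em Step 1. If $K=[v,B]$ and $B$ has radius $\rho$, then $\widehat K=[\widehat v,\rho B^d]$ for some $\widehat v$, and}
\begin{equation}\label{WE}
W(\widehat K)\ge W(K)\quad\text{and}\quad E(\widehat K)\le E(K).
\end{equation}
By Lemma~\ref{cylinder}, $K^\ee\subset[0,\infty)\times\rho B^d$. The set $\di(\{0\}\times B)$ lies in $\{0\}\times\rho B^d$ and has the same area, so $K^\ee\supset\{0\}\times\rho B^d$. This gives the form of $\widehat K$. It also shows, by \eqref{flat}, that $g_\ee$ has the same integral with respect to $S(K^\ee,\cdot)$ and $S(K,\cdot)$. For $\ee<\delta$ we therefore have
$$\int g_\delta\,dS(K^\ee,\cdot)\ge W(K)\quad\text{and}\quad\frac2\delta\int g_\delta\,dS(K^\ee,\cdot)\le E(K).$$
By weak continuity, the same holds with $\widehat K$ in place of $K^\ee$. Letting $\delta\to0$ gives \eqref{WE}.

\smallskip
{\em Step 2. We locate the image of one particular body.} With the notation of Lemma~\ref{potential}, choose $0<\beta<1$ such that
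\begin{equation}\label{beta}
\int_{\partial\Omega}\left(1+\|z\|^2/2-w\right)<\left(\tfrac32-\beta\right)d\kappa_d.
\end{equation}
Let $\chi:\R^d\to[0,1]$ be smooth and radial, equal to $1$ on $\frac12B^d$, with support in $\inte B^d$. For $R\ge4$, put
$$v_0(z)=(R^2-\|z\|^2)/2\quad\text{and}\quad v(z)=v_0(z)+\chi(z/R)w(z).$$
By (i), $v$ is concave for large $R$, and it vanishes on $\partial(RB^d)$. By (ii), $w$ has mean zero on $\partial(sB^d)$ for $s\ge1$, and $\int_{\partial B_s}v=\int_{\partial(sB^d)}v_0$ for $0<s\le R$. Since $-\Delta v_0=d$, it follows from (i) and (iii) that
\begin{equation}\label{energy}
\int_{RB^d}\|\nabla v\|^2-\int_{RB^d}\|\nabla v_0\|^2\to0
\end{equation}
as $R\to\infty$.

Let $K=[v,RB^d]$, write $\widehat K=[\widehat v,RB^d]$, and put $f=\widehat v-v_0$. Applying Step~1 to $[v,B_s]\subset K$ and using monotonicity, we find that $\int_{\partial(sB^d)}f\ge0$ for $0<s<R$. Applying Step~1 to $K$, we find that $f=0$ almost everywhere on $\partial(RB^d)$ and that
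$$\int_{RB^d}\|\nabla f\|^2+2d\int_{RB^d}f=\int_{RB^d}\|\nabla\widehat v\|^2-\int_{RB^d}\|\nabla v_0\|^2$$
is at most the left-hand side of \eqref{energy}. Hence $\int_{3B^d}\|\nabla f\|^2$ and $\int_{3B^d}f$ tend to zero as $R\to\infty$. By Poincar\'e's inequality, $f\to0$ in $L^2(3B^d)$. Since $f-\|z\|^2/2$ is concave, $f\to0$ uniformly on $2B^d$. We can therefore fix $R$ such that
\begin{equation}\label{inY}
\widehat K\cap(\R\times2B^d)\subset\inte Y,\quad\text{where }Y=\{(x,z):x\le v_0(z)+\beta\}.
\end{equation}

\smallskip
{\em Step 3. We obtain the contradiction.} Let $M=R^2/2+1$ and put
$$J=\conv\{(v(z),z):z\in\partial\Omega\},\quad J'=\{M\}\times\Omega,\quad L=\conv(J\cup J').$$
As $\Omega$ is strictly convex, $W(L)=\int_{\partial\Omega}(M-v)$, which is the left-hand side of \eqref{beta}. Let $\ee\to0$ along a sequence for which $J^\ee$, $K^\ee$, and $L^\ee$ converge to $\widehat J$, $\widehat K$, and $\widehat L$. We have $J\subset K\cap L$ and, by Lemma~\ref{cylinder}, $L^\ee\subset[0,M]\times2B^d$. So \eqref{inY} shows that $\widehat J\subset\inte Y$, and $J^\ee\subset\inte Y$ for small $\ee$.

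Let $C=\di T_\ee L=T_\ee L^\ee$ and $C'=C\cap T_\ee Y$. By \eqref{flat},
$$S(C)=2\kappa_d+\ee W(L)+o(\ee).$$
We estimate three disjoint parts of $\partial C$. First, the part at height $\ee M$ contains $\di T_\ee J'$, so its area is at least $\kappa_d$. It follows that $C$ and $C'$ are convex bodies.

Second, $C'\supset\di T_\ee J$, so $S(C')\ge S(T_\ee J)\ge2\kappa_d$. The set $C\cap\partial(T_\ee Y)$ is a graph of slope at most $2\ee$ over a subset of $C'|H^\perp$, so its area is at most $(1+2\ee^2)S(C')/2$. The rest of $\partial C'$ lies in $\partial C\cap T_\ee Y$, which therefore has area at least $(1-2\ee^2)\kappa_d$.

Third, let $U=\{(x,z):v_0(z)+\beta<x<M\}$. The area of $\partial C\cap T_\ee U$ is at least $\ee\,\cH^d(\partial L^\ee\cap U)$.

Together these give $\cH^d(\partial L^\ee\cap U)\le W(L)+o(1)$. By \eqref{shadow}, the set $\widehat L$ and its subsets $\widehat J\subset Y$ and $\widehat{J'}\subset\{M\}\times\R^d$ have the same projection $\Omega'$ on $\R^d$, of volume $\kappa_d$. Hence $\widehat L$ is a convex body whose boundary contains $U\cap(\R\times\partial\Omega')$. Since $U$ is open, weak continuity yields
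$$\int_{\partial\Omega'}\left(1-\beta+\|z\|^2/2\right)\le\cH^d(\partial\widehat L\cap U)\le W(L)<\left(\tfrac32-\beta\right)d\kappa_d.$$
However, $\cH^{d-1}(\partial\Omega')\ge d\kappa_d$ by the isoperimetric inequality. The divergence theorem, applied to $\|z\|z$, gives
$$\int_{\partial\Omega'}\|z\|^2\ge(d+1)\int_{\Omega'}\|z\|\ge(d+1)\int_{B^d}\|z\|=d\kappa_d.$$
This is a contradiction.
\end{proof}

\section{Intrinsic volumes of small degree}\label{Small}

Until Theorem~\ref{main} we assume that $1\le j<d=n-i$. Let $P$ be the orthogonal projection on $H^\perp=\R^d$, and for $\xi\in\R^n$ write $\eta=P\xi$. For $\eta\ne o$, let $P_\eta$ be the orthogonal projection on $H^\perp\cap\eta^\perp$. Given scalars $a$ and $b$, put
$$\Lambda=aP+b(I-P)\quad\text{and}\quad\Lambda_\eta=aP_\eta+b(I-P_\eta).$$
Then $\Lambda_\eta^{-1}=\Lambda^{-1}+(b^{-1}-a^{-1})\eta\eta^T/\|\eta\|^2$. So for a symmetric $n\times n$ matrix $Z$, real or complex, we have the identity of rational functions
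\begin{equation}\label{generating}
\|\eta\|^2\det(I+\Lambda_\eta Z)=\frac ba\det(I+\Lambda Z)\Big(\|\eta\|^2+(b^{-1}-a^{-1})\,\eta^T(\Lambda^{-1}+Z)^{-1}\eta\Big).
\end{equation}
Let $q_k(\eta,Z)$ be the coefficient of $a^kb^{j-k}$ on the left. By \eqref{generating}, it is a quadratic form in $\eta$. Define a function $N_j$ and a symmetric $d\times d$ matrix $A(Z)$ by
$$N_j(\eta,Z)=\sum_{k=1}^j\frac k{d-k}\,q_k(\eta,Z)\quad\text{and}\quad\eta^TA(Z)\eta=\frac{N_j(\eta,Z)}{\sigma_{j-1}(Z)}.$$
Then $A$ is rational and homogeneous of degree one. The flow of support functions that we have in mind is
\begin{equation}\label{flow0}
\partial_th=\eta^TA(D^2h)\eta-\eta\cdot\nabla h.
\end{equation}
The last term alone would contract a body towards $H$ by the factor $e^{-t}$.

Take an orthonormal basis whose first $d-1$ vectors span $H^\perp\cap\eta^\perp$. Then $q_k/\|\eta\|^2$ is the sum of the principal $j\times j$ minors $\det Z_J$ for which the index set $J$ has $k$ elements in $\{1,\dots,d-1\}$. Since $\frac k{d-k}\binom{d-1}k=\binom{d-1}{k-1}$, it follows that
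\begin{equation}\label{umbilic}
N_j(\eta,Z)=\rho\,\|\eta\|^2\sigma_{j-1}(Z)\quad\text{if }ZP_\eta=\rho P_\eta.
\end{equation}
If $h$ is the support function of a rotationally symmetric body in $\cK^n_\infty$, then \eqref{umbilic} applies to $Z=D^2h$, with $\rho=\eta\cdot\nabla h/\|\eta\|^2$. Thus $h$ is a stationary solution of \eqref{flow0}.

Call a polynomial {\em stable} if it has no zero at which all the variables have positive real parts. We use two known facts, both discussed in \cite{COSW}. By the Grace--Walsh--Szeg\H o theorem, a polynomial that is symmetric, and affine in each variable, takes at any point of a product of copies of a half-plane a value that it also takes on the diagonal of that product. In particular, the elementary symmetric polynomials are stable. By a theorem of Lieb and Sokal \cite[Section~2]{LS}, if $p$ and $q$ are stable, then $p(\partial/\partial x)q$ is stable or identically zero. The passage from diagonal to arbitrary matrices in the next proof is the minor lift studied in \cite{BKSSS}.

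Inequalities between real symmetric matrices refer to their quadratic forms, and $A'(r)[X]$ is the derivative of $A$ at $r$ in the direction $X$.

\begin{lem}\label{algebra}
On the positive definite matrices, $A(r)$ is positive definite, and both $A(r)$ and $\widetilde A(r)=A(r^{-1})^{-1}$ are increasing and concave. There is a constant $C_0=C_0(n)$ such that $0\le A'(r)[X]\le C_0(\tr X)I$ for $X\ge0$.
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the class of complex symmetric matrices with positive definite real part. Its members have eigenvalues with positive real parts, so $\sigma_{j-1}\ne0$ on $\mathcal Z$. The class $\mathcal Z$ is closed under inversion.

Fix a unit vector $\eta\in H^\perp$, a basis as above, and a complex number $\zeta$ with $\re\zeta>0$. Write
$$N_j(\eta,Z)+\zeta\sigma_{j-1}(Z)=\sum_Jc_J\det Z_J\quad\text{and}\quad p(x)=\sum_Jc_J\prod_{l\in J}x_l.$$
The polynomial $p$ is affine in each variable and symmetric in $x_1,\dots,x_{d-1}$. When these variables all equal $\rho$, \eqref{umbilic} gives $p(x)=(\rho+\zeta)\sigma_{j-1}(\mathrm{diag}\,x)$. Hence $p$ is stable, and so is $p^*(x)=x_1\cdots x_n\,p(1/x_1,\dots,1/x_n)$. For $Z\in\mathcal Z$, the polynomial $\det(Z+\mathrm{diag}\,x)$ is stable. Therefore the nonzero polynomial
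$$p^*(\partial/\partial x)\det(Z+\mathrm{diag}\,x)=\sum_Jc_J\det(Z+\mathrm{diag}\,x)_J$$
is stable. Each member of $\mathcal Z$ has the form $Z+\delta I$ with $Z\in\mathcal Z$ and $\delta>0$, so $\eta^TA(Z)\eta\ne-\zeta$ on $\mathcal Z$. Thus $\re\eta^TA(Z)\eta\ge0$, and the inequality is strict by the open mapping theorem. This shows that $A(Z)$, and hence also $\widetilde A(Z)$, has positive definite real part for $Z\in\mathcal Z$.

Let $f(Z)$ be $\eta^TA(Z)\eta$ or $\eta^T\widetilde A(Z)\eta$, and let $r$ and $X$ be positive definite. By homogeneity, the real rational function $g(s)=f(r+sX)$ maps the upper half-plane into itself, and it has no poles in $[0,\infty)$. Hence $g(s)=\alpha+\beta s-\sum_l\gamma_l/(s+s_l)$, where $\beta,\gamma_l\ge0$ and $s_l>0$. So $f'(r)[X]\ge0$ and $f''(r)[X,X]\le0$. By homogeneity, the second derivative is unchanged when a multiple of $r$ is added to $X$, so it is nonpositive for all symmetric $X$. This proves the first statement.

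If $y$ is a unit vector and $|J|=j$, the derivative of $\det r_J$ in the direction $yy^T$ is at most the trace of the cofactor matrix of $r_J$, and hence at most $\sigma_{j-1}(r)$. As $N_j\ge0$ and $\sigma_{j-1}$ is increasing, $\eta^TA'(r)[yy^T]\eta$ is bounded in terms of $n$. The second statement follows by linearity.
\end{proof}

In view of \eqref{variation}, the next lemma says that \eqref{flow0} preserves $V_j$.

\begin{lem}\label{conservation}
If $h$ is smooth on $\R^n\setminus\{o\}$ and positively homogeneous of degree one, then
$$\int_{S^{n-1}}N_j(\eta,D^2h)\,d\cH^{n-1}=\int_{S^{n-1}}\sigma_{j-1}(D^2h)\,\eta\cdot\nabla h\,d\cH^{n-1}.$$
\end{lem}

\begin{proof}
Both integrands are homogeneous of degree $2-j$, so we may replace the integrals by the expectation $\mathbb E$ with respect to standard Gaussian measure. If $V$ is a vector field that is smooth off $o$ and homogeneous of degree $1-j$, then $\mathbb E(\xi\cdot V)=\mathbb E\,\mathrm{div}\,V$, since $j<n$.

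Use an orthonormal basis whose first $d$ vectors span $H^\perp$, and put $r=D^2h$. Let $s_k$ be the sum of the minors $\det r_J$ such that $|J|=j$ and $J$ has $k$ elements in $\{1,\dots,d\}$. Let $U_J$ be the cofactor matrix of $r_J$, extended by zeros to an $n\times n$ matrix. Since $r$ is a Hessian, $U_J$ is symmetric and its rows are divergence free.

The gradient of $Z\mapsto\det(I+\Lambda Z)$ at $r$ is $U=\det(I+\Lambda r)(\Lambda^{-1}+r)^{-1}$. As $r\xi=o$, we have
$$\xi=(\Lambda^{-1}+r)^{-1}\Lambda^{-1}\xi=(\Lambda^{-1}+r)^{-1}\big(b^{-1}\xi-(b^{-1}-a^{-1})\eta\big).$$
Taking the inner product with $\eta$, we see that for $Z=r$ the right-hand side of \eqref{generating} equals $a^{-1}\xi\cdot U\eta$. Hence $q_k=\xi\cdot U_k\eta$, where $U_k$ is the sum of the $U_J$ such that $|J|=j+1$ and $J$ has $k+1$ elements in $\{1,\dots,d\}$. Therefore
$$\mathbb E\,q_k=\mathbb E\,\tr(U_kP)=(d-k)\,\mathbb E\,s_k.$$
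Now let $T=\sum_{|J|=j}U_J=\sigma_{j-1}(r)I-\sigma_{j-2}(r)r+\cdots$. Then $T\xi=\sigma_{j-1}(r)\xi$ and $\mathrm{div}(TP\nabla h)=\tr(TPr)=\sum_kks_k$. Consequently,
$$\mathbb E\,N_j=\sum_kk\,\mathbb E\,s_k=\mathbb E(\xi\cdot TP\nabla h)=\mathbb E\big(\sigma_{j-1}(r)\,\eta\cdot\nabla h\big).\qedhere$$
\end{proof}

Equation \eqref{flow0} is degenerate, so we regularize it. Let $C_1=nC_0+1$. For $0<\theta\le1$, put
$$\Psi(\xi,r)=\eta^TA\big(r+\theta\|\xi\|^{-1}I\big)\eta+\theta\|\xi\|^2\,\tr r+C_1\theta\|\xi\|,$$
and consider, for functions positively homogeneous of degree one in $\xi$, the equation
\begin{equation}\label{flow}
\partial_th=\Psi(\xi,D^2h)-\eta\cdot\nabla h.
\end{equation}
Write $\Psi'$ for the derivative of $\Psi$ in $r$. By Lemma~\ref{algebra}, as long as $D^2h>-\theta I$ on $S^{n-1}$, this is a smooth, uniformly parabolic equation on $S^{n-1}$ that is concave in the second derivatives. Moreover, $\Psi'$ is bounded there independently of $\theta$. If $\|\xi\|=1$, $r\ge0$, and $\sigma_{j-1}(r)>0$, then
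\begin{equation}\label{error}
|\Psi(\xi,r)-\eta^TA(r)\eta|\le\theta\,(2C_1+\tr r).
\end{equation}
The use of the concavity of $\widetilde A$ below follows the convexity principles of \cite{ALL} and \cite{BG}.

\begin{lem}\label{longtime}
If $K\in\cK^n_\infty$, then \eqref{flow} has a unique smooth solution with $h(\cdot,0)=h_K$. It is defined for all $t\ge0$, and $h(\cdot,t)$ is the support function of a body $K^\theta(t)\in\cK^n_\infty$. On bounded time intervals, $D^2h$ is bounded on $S^{n-1}$ independently of $\theta$.
\end{lem}

\begin{proof}
Let $[0,t^*)$ be the maximal interval on which there is a smooth solution with $D^2h>-\theta I$ on $S^{n-1}$. Below, $\xi$ and $e$ are orthogonal unit vectors, a subscript $e$ denotes a directional derivative, and
$$r=D^2h(\xi),\quad X=D^2h_e(\xi),\quad Y=D^2h_{ee}(\xi).$$

We first show that $h_{ee}(\xi)>0$ always holds. If not, consider the first time at which $h_{ee}(\xi)=0$ for some $\xi$ and $e$. At that time $D^2h\ge0$ everywhere, $re=o$, and $\partial_th_{ee}(\xi)\le0$. For $y,y'\in\R^n$, the function
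$$s\mapsto(e+sy')^TD^2h(\xi+sy)(e+sy')$$
has a minimum at $0$, so $y^TYy+4y^TXy'+2y'^Try'\ge0$. Hence $X$ vanishes on the kernel of $r$, and $Y\ge2Xr^{-1}X$, where the inverse is taken on the range of $r$. For small $|s|$, let $r(s)$ be $(r^{-1}-sr^{-1}Xr^{-1})^{-1}$ on the range of $r$ and zero on its kernel. Then $r(0)=r$, $r'(0)=X$, and $0\le r''(0)=2Xr^{-1}X\le Y$. Since $(\eta\cdot\nabla h)_{ee}=\eta\cdot Xe+2Pe\cdot re=0$ and $\Psi$ is increasing in $r$,
\begin{equation}\label{null}
\partial_th_{ee}(\xi)\ge\frac{d^2}{ds^2}\Big|_{s=0}\Psi(\xi+se,r(s)).
\end{equation}
The matrix $(r(s)+\theta I)^{-1}$ is a concave function of $s$, because $(Q^{-1}+\theta I)^{-1}=\theta^{-1}(I-(I+\theta Q)^{-1})$ is concave in $Q>0$. With $\eta_s=\eta+sPe$, Lemma~\ref{algebra} then shows that
$$\eta_s^TA(r(s)+\theta I)\eta_s=\max_{y\in\R^d}\Big(2y\cdot\eta_s-y^T\widetilde A\big((r(s)+\theta I)^{-1}\big)y\Big)$$
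is convex in $s$. Replacing $\theta I$ on the left by $\theta\|\xi+se\|^{-1}I$ lowers the second derivative at $0$ by $\theta\,\eta^TA'[I]\eta\le nC_0\theta$. The second term of $\Psi$ makes a nonnegative contribution to \eqref{null}, and the third contributes $C_1\theta$. So $\partial_th_{ee}(\xi)\ge\theta$, a contradiction.

Next we bound $w=\tr((D^2h)^2)$. Here $C$ denotes constants depending only on $n$. Let $\mathcal Lf=\partial_tf-\Psi'[D^2f]+\eta\cdot\nabla f$. Differentiating \eqref{flow} twice, and using the concavity of $\Psi$ in $r$ and the bound $A(Q)=A'(Q)[Q]\le C_0(\tr Q)I$, we obtain
$$\mathcal Lh_{ee}\le4(Pe)^TA'[X]\eta+C(1+\sqrt w)$$
at $\xi$, where $A'$ is evaluated at $r+\theta I$. Write $X=\sum_l\lambda_ly_ly_l^T$ with the $y_l$ orthonormal. The Cauchy--Schwarz inequality for the forms $A'[y_ly_l^T]$ gives the following inequality of Oleinik's type:
$$|(Pe)^TA'[X]\eta|\le C\sum_l|\lambda_l|\big(\eta^TA'[y_ly_l^T]\eta\big)^{1/2}\le C\,\Psi'[X^2]^{1/2}.$$
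Let $e$ run through an orthonormal basis of $\xi^\perp$ consisting of eigenvectors of $r$, and write $X_e$ for $X$. Since $r\xi=o$ and $h_{ee}\ge0$,
$$\mathcal Lw\le2\sum_e\big(h_{ee}\,\mathcal Lh_{ee}-\Psi'[X_e^2]\big)\le C(1+w)$$
on $S^{n-1}$. The function $w$ is homogeneous of degree $-2$. At a point where it attains its maximum $w_0$ on $S^{n-1}$, it is therefore touched from above by $w_0\|\xi\|^{-2}$, and so $\partial_tw\le C(1+w)$ there. This bounds $w$ on bounded time intervals, independently of $\theta$.

Equation \eqref{flow} and Gronwall's inequality now bound $h$ and $\nabla h$, since $\|\nabla h\|\le\max_{S^{n-1}}|h|$ for a support function. For a smooth, concave, uniformly parabolic equation, a $C^2$ bound implies bounds on all higher derivatives, by the Krylov--Evans and Schauder estimates; see \cite[Section~5.5]{Kry}, and \cite{Urb} for their use on the sphere. As $D^2h\ge0$, it follows that $t^*=\infty$.
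\end{proof}

\begin{thm}\label{existence}
Let $H$ be a subspace of $\R^n$ of dimension $i\ge1$ and let $1\le j<n-i$. There is a monotonic, $V_j$-preserving map $\di:\cK^n\to\cK^n$, with rotationally symmetric values, such that
\begin{equation}\label{fixed}
\di(L+z)=L
\end{equation}
whenever $L$ is rotationally symmetric and $z\in H^\perp$. It is projection invariant and maps convex bodies to convex bodies. It does not increase $V_k$ for $1\le k<j$ and does not decrease $V_k$ for $j<k<n-i$.
\end{thm}

\begin{proof}
We begin with bodies in $\cK^n_\infty$. The difference of two solutions of \eqref{flow} satisfies a linear parabolic equation on $S^{n-1}$ whose coefficients are bounded independently of $\theta$. By the maximum principle, $K\mapsto K^\theta(t)$ is monotonic.

Adding $e^{-t}z\cdot\xi$, where $z\in H^\perp$, to a solution of \eqref{flow0} or \eqref{flow} gives another solution. If $L$ is rotationally symmetric, then $h_L+e^{-t}z\cdot\xi$ solves \eqref{flow0}, so by \eqref{error} it solves \eqref{flow} up to an error $O(\theta)$. The maximum principle shows that $(L+z)^\theta(t)\to L+e^{-t}z$ as $\theta\to0$. In particular, if $K\subset RB^n$, then
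$$K(t)=\Lim_mK^{1/m}(t)\quad\text{and}\quad\di K=\Lim_lK(l)$$
exist and lie in $RB^n$. The map $\di$ is monotonic and satisfies \eqref{fixed}.

To prove symmetry we use Aleksandrov reflection, as in \cite{CG}. Let $u\in H^\perp$ be a unit vector and let $\xi'=\xi-2(u\cdot\xi)u$. Equation \eqref{flow} is invariant under this reflection. If $h$ is the solution starting from $K\subset RB^n$, then $h(\xi',t)+2Re^{-t}u\cdot\xi$ is thus also a solution. On the hemisphere $\{u\cdot\xi\ge0\}$ it is at least $h$ when $t=0$, and on the boundary of the hemisphere it equals $h$. So it is at least $h$ on the hemisphere for all $t$. Using $-u$ as well, we obtain $|h(\xi,t)-h(\xi',t)|\le2Re^{-t}$ on $S^{n-1}$. Hence $\di K$ is invariant under all these reflections, and so is rotationally symmetric.

Let $1\le k<d$. By \eqref{variation}, \eqref{error}, Lemma~\ref{longtime}, and Lemma~\ref{conservation} with $k$ in place of $j$,
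\begin{equation}\label{dVk}
\frac d{dt}V_k(K^\theta(t))=c_{n,k}\int_{S^{n-1}}\left(\frac{N_j}{\sigma_{j-1}}-\frac{N_k}{\sigma_{k-1}}\right)\sigma_{k-1}\,d\cH^{n-1}+O(\theta),
\end{equation}
uniformly on bounded time intervals. Taking $k=j$, we get $V_j(K(t))=V_j(K)$ for all $t$, and hence $V_j(\di K)=V_j(K)$.

If $k+1<d$, apply Lemma~\ref{algebra} in $\R^n\times\R$, with $H\times\R$ and $k+1$ in place of $H$ and $j$, to the block matrix $r\oplus s$. It shows that $(N_{k+1}+sN_k)/(\sigma_k+s\sigma_{k-1})$ increases with $s>0$. Thus $N_k/\sigma_{k-1}$ decreases with $k$, and \eqref{dVk} gives the inequalities stated for $V_k$.

Finally, extend $\di$ to $\cK^n$ by Lemma~\ref{extension}. The inequalities and \eqref{fixed} persist by approximation. Each $K$ lies in a rotationally symmetric set with projection $K|H$, so $(\di K)|H\subset K|H$. Applying \eqref{fixed} to points in $K$ gives the reverse inclusion. Applying it to balls in $K$ shows that $\di K\in\cK^n_n$ when $K\in\cK^n_n$.
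\end{proof}

We can now collect the results.

\begin{thm}\label{main}
Let $H$ be a subspace of $\R^n$ of dimension $i\in\{1,\dots,n-1\}$ and let $j\in\{1,\dots,n\}$. The following are equivalent.

\noindent{\rm(i)} There is a monotonic, $V_j$-preserving map from $\cK^n_n$ to the $H$-symmetric members of $\cK^n$ that respects $H$-cylinders.

\noindent{\rm(ii)} There is such a map that takes values in $\cK^n_n$, is projection invariant, and is invariant on $H$-symmetric spherical cylinders.

\noindent{\rm(iii)} Either $j=1$, or $j=n$, or $i+j<n$.
\end{thm}

\begin{proof}
Clearly (ii) implies (i). That (i) implies (iii) is Corollary~\ref{hypercor} if $i=n-1$ and Theorem~\ref{nonexistence} otherwise. The maps $M_H$, $S_H$, and that of Theorem~\ref{existence} show that (iii) implies (ii).
\end{proof}

\begin{cor}\label{problem}
Let $2\le j\le n-1$ and let $H$ be any proper subspace of $\R^n$. No monotonic, $V_j$-preserving map from $\cK^n_n$ to its $H$-symmetric members is invariant on $H$-symmetric sets.
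\end{cor}

\begin{proof}
If $j>n-\dim H$, this follows from Theorem~\ref{main}. The case $j\le n-\dim H$ is Saroglou's theorem \cite[Theorem~4.1]{Sar}.
\end{proof}

Theorem~\ref{main} and Corollary~\ref{problem} answer each part of \cite[Problem~11.1]{BGG}. They also show that for $n\ge3$, the map sought after \cite[Theorem~6.20]{BGGK} does not exist. We close by noting that each hypothesis in the negative results is needed.

\begin{ex}
{\rm Let $1<j<n$. The identity has properties 1--3 with $\Phi=V_j$, but its values are not all $H$-symmetric. The map taking $K$ to the ball with center $o$ and the same $V_j$ is monotonic, but does not respect $H$-cylinders. For each $K$ we can choose $\lambda\in[0,1]$ so that $(1-\lambda)S_HK+\lambda M_HK$ has the same $V_j$ as $K$. This defines a projection invariant map with $H$-symmetric values, so monotonicity cannot be omitted. Finally, if $H$ is a hyperplane, the map $\frac12(S_H+M_H)$ has properties 1--3 with $\Phi(K)=V_{n-1}(K|H)$, but is not a fiber symmetrization. Hence in Theorem~\ref{classification} it is not enough that $\Phi$ be increasing.\qed}
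\end{ex}

\end{document}
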